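\documentclass[11pt]{article}
\usepackage[letterpaper]{geometry}
\usepackage{amsmath,amssymb,amsthm,parskip}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defin}[thm]{Definition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\mm}{\mathfrak m}
\newcommand{\NN}{\mathcal N}
\DeclareMathOperator{\sgn}{sgn}

\title{Spiral waves of delayed neural field models in the plane}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Spiral waves are seen in the cortex and in simulations of two-dimensional neural fields. We prove that such waves exist, with full amplitude and on the whole plane. Consider one inhibitory population with an odd sigmoidal firing rate, a radially decreasing connectivity and distance-dependent delays. If its gain exceeds one, and at most three values of the transmission speed are excluded, it has an Archimedean spiral wave for every sufficiently large fixed delay $\tau_0$. The gain condition is necessary, and the wavelength grows like $\tau_0^{3/4}$. We also obtain spiral waves for an excitatory population with linear adaptation and short delays. Both results follow from a general theorem for space-time convolution equations: a nondegenerate pitchfork bifurcation of planar fronts creates spiral waves, whose limiting shape does not depend on the model.

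\medskip
\textit{AMS subject classifications.} 92C20, 45G10, 34K13, 35B36, 35B25
\end{abstract}

\section{Introduction}
The neural field equations of Wilson and Cowan \cite{WC} and Amari \cite{Am} describe the averaged activity of a sheet of neurons. A connectivity kernel couples different locations through a nonlinear firing rate. Following Nunez \cite{Nu}, one includes the time that a signal needs to travel between them. These delays can make a field oscillate, and one would like to know which patterns the oscillations form in two dimensions.

Rigorous work on this question has concentrated on the neighbourhood of an equilibrium. A framework for local bifurcations was set up in \cite{vG}. Spek, Polner, Dijkstra and van Gils \cite{SPDG} determined the spectrum of an inhibitory field on a rectangle and located a Hopf bifurcation, and the sphere is treated in \cite{SvGKP}. Spiral waves, the characteristic pattern of two dimensions, lie beyond these methods. They have been recorded in the neocortex \cite{Hu} and computed in neural fields with adaptation \cite{La}, but we know of no published existence proof for a spiral wave of large amplitude in a neural field. For reaction-diffusion equations there are classical proofs for $\lambda$--$\omega$ systems \cite{CNR,KH} and near a Hopf bifurcation \cite{Sc}, while the general theory of Sandstede and Scheel \cite{SS} takes existence as a hypothesis. The closest result for nonlocal coupling is due to Jaramillo \cite{Ja}. It concerns small amplitude spirals near a Hopf point, for a particular kernel with rational Fourier symbol.

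In this paper we construct spiral waves far from any homogeneous equilibrium. We first take the inhibitory model of \cite{SPDG}, posed on the plane with the Euclidean distance and a general kernel. Theorem~\ref{thm:delay} gives a spiral wave for all large fixed delays, under a sharp condition on the gain and for all but three transmission speeds at most. Theorem~\ref{thm:adapt} gives spiral waves in a field with adaptation, for an interval of adaptation rates. Both are consequences of Theorem~\ref{thm:main}, which also determines the wavenumber, proves convergence to an exact wave train at infinity, and identifies the shape of the spiral.

The mechanism is a pitchfork bifurcation of fronts, known as the nonequilibrium Ising--Bloch bifurcation \cite{Co} and found in neural fields with adaptation by Bressloff and Folias \cite{BF}. Hagberg and Meron \cite{HM1,HM2} showed formally that near this point the curvature of a front is a cubic function of its speed, and that a front whose speed changes sign curls into a spiral. We make this picture rigorous. For the inhibitory field we combine it with the idea of reading a long delay as an extra space dimension \cite{GP}: the nodal set becomes a surface in $\R^3$ that is invariant under a screw motion. Layered solutions with this symmetry were built for the Allen--Cahn equation in \cite{dPMP}. Our problem is not variational, the surface has infinitely many sheets, and with adaptation the leading order equation for the surface changes type at a finite radius.

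The paper is structured as follows. Section~\ref{s:set} introduces a convolution equation that contains both models. Section~\ref{s:spec} studies its linearization at a planar front. In Section~\ref{s:curve} we derive an equation for the nodal curve and build approximate solutions. Section~\ref{s:exist} contains the general existence theorem, which we apply to the two neural fields in Section~\ref{s:ex}.

The models are the following. The potential $V(t,x)$, $x\in\R^2$, of an inhibitory population satisfies
\begin{equation}\label{NF}
\partial_tV=-\alpha V-\int_{\R^2}J(|y|)\,S\big(V(t-\tau_0-|y|/c,\,x-y)\big)\,dy .
\end{equation}
An excitatory population with an adaptation variable $q$ satisfies
\begin{equation}\label{NFA}
\partial_tV=-\alpha V-\beta q+\int_{\R^2}J(|y|)\,S\big(V(t-\tau_0-|y|/c,\,x-y)\big)\,dy,\qquad \partial_tq=\lambda(V-q).
\end{equation}
Here $\alpha,\beta,\lambda>0$, the fixed delay is $\tau_0\ge0$, and $c\in(0,\infty]$ is the transmission speed. The kernel $J>0$ is continuous, nonincreasing and exponentially decaying, and $J_0=\int_{\R^2}J(|y|)\,dy$. The firing rate $S$ is smooth, odd and bounded with all its derivatives, with $S'>0$ on $\R$ and $S''<0$ on $(0,\infty)$. The exponential kernel and the logistic firing rate of \cite{SPDG} have these properties. We use the notion of spiral wave from \cite{SS}.

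\begin{defin}
A \emph{spiral wave} with frequency $\omega>0$ and wavenumber $k\neq0$ is a bounded solution of the form $U(\rho,\phi+\omega t)$, in polar coordinates $(\rho,\phi)$, with the following property. There are a nonconstant $2\pi$-periodic $W$, such that the wave train $W(\omega t-kx_1)$ is a solution, and a smooth function $\Theta$, such that
\[
\sup_\phi|U(\rho,\phi)-W(\phi-\Theta(\rho))|\to0\quad\text{and}\quad\Theta'(\rho)\to k\qquad\text{as }\rho\to\infty .
\]
\end{defin}
The crests move outward if $k>0$ and inward if $k<0$.

\section{Functional analytic setting}\label{s:set}
We shall see in Section~\ref{s:ex} that both models reduce to an equation on $\R\times\R^2$,
\begin{equation}\label{eq}
u=G_\mu*S(u),\qquad (G_\mu*f)(t,x)=\int G_\mu(s,y)f(t-s,x-y)\,ds\,dy,
\end{equation}
with a small parameter $\mu$. The kernel may change sign, and we write $G=G_0$. Throughout, $\|\cdot\|$ is the supremum norm and $\gamma>0$ is a small constant that may be decreased. We fix a smooth even cutoff $0\le\chi\le1$, equal to $1$ on $[-1,1]$ and supported in $[-2,2]$.

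\textbf{(H1)} $S$ is odd, smooth and bounded with all its derivatives, and $S'>0$. The kernel $G_\mu$ is real, radial in $y$, and continuous in $\mu$ with values in $L^1(e^{\gamma(|s|+|y|)})$. For $a+b\le3$, the moments
\[
M_{ab}(y_1)=\int G_\mu(s,y)\,s^ay_2^b\,ds\,dy_2
\]
are $C^2$ in $\mu$ with values in $L^1(\R)$, and $\bar J:=M_{00}$ does not depend on $\mu$.

\textbf{(H2)} The equation $\Phi=\bar J*S(\Phi)$ on $\R$ has a bounded odd solution with $\Phi'>0$. Its limits are denoted by $\pm u_*$.

Thus $\Phi(x_1)$ is a stationary front of \eqref{eq} for every $\mu$. Put
\[
\psi=S'(\Phi)\Phi',\qquad \langle f\rangle=\int\psi f\Big/\!\int\psi\Phi',\qquad L_0w=w-G*\big(S'(\Phi(x_1))w\big).
\]
Let $Y$ be the space of bounded uniformly continuous functions on $\R$. On functions $e^{i\theta\cdot(t,x_2)}w(x_1)$ with $\theta\in\R^2$, the operator $L_0$ acts as an operator $L(\theta)$ on $w\in Y$.

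\textbf{(H3)} The Fourier transform of $G$ satisfies $S'(u_*)\hat G\ne1$ on $\R^3$. The operator $L(\theta)$ is injective for $\theta\neq0$, and the kernel of $L(0)$ is spanned by $\Phi'$.

A last hypothesis (H4), which describes the bifurcation, is stated in Section~\ref{s:exp}.

\begin{lem}\label{lem:smooth}
Bounded solutions of \eqref{eq} are smooth. Each of their derivatives is bounded, uniformly for small $\mu$.
\end{lem}
\begin{proof}
Write $G_\mu=G'+G''$ with a fixed $G'\in C_c^\infty$ and $\|G''\|_{L^1}\|S'\|\le\frac12$. A difference quotient $u_h$ of $u$ then satisfies $\|u_h\|\le C+\frac12\|u_h\|$. Higher derivatives are bounded in the same way, by induction.
\end{proof}

\section{Spectral properties of the planar front}\label{s:spec}
Away from the front, $L_0$ is close to $L_*=I-S'(u_*)G*$. This gives the following weighted estimate.

\begin{lem}\label{lem:outer}
The operator $L_*$ is invertible on bounded functions. Let $\mu$ be small, let $|\mathsf b|\le\|S'\|$, and let $|\mathsf b-S'(u_*)|\le\gamma$ outside a set $\mathcal C\subset\R^3$. If $\log\varpi$ has Lipschitz constant at most $\gamma$ and $w/\varpi$ is bounded, then
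\[
\|w/\varpi\|\le C\,\big\|(w-G_\mu*(\mathsf bw))/\varpi\big\|+C\sup_{\mathcal C}|w/\varpi| .
\]
\end{lem}
\begin{proof}
By (H3) and Wiener's lemma, $L_*^{-1}-I$ is convolution with an $L^1$ function. Truncating this function gives an approximate inverse, also in $L^1$ with a sufficiently weak exponential weight. By a Neumann series, $L_*^{-1}$ is therefore bounded in the norm $\|\cdot/\varpi\|$. Apply it to
\[
L_*w=\big(w-G_\mu*(\mathsf bw)\big)+(G_\mu-G)*(\mathsf bw)+G*\big((\mathsf b-S'(u_*))w\big)
\]
and absorb the small terms.
\end{proof}

Take $\varpi=e^{-\gamma\min(|x_1|,n)}$ and let $n\to\infty$. It follows that $\Phi'$ and its derivatives decay exponentially. With the argument of Lemma~\ref{lem:smooth}, the same holds for any bounded solution of $L(\theta)w=f$, if it holds for $f$. Each $L(\theta)$ is a compact perturbation of the invertible operator induced by $L_*$, so it is Fredholm of index zero. Hence $L(\theta)$ is invertible for $\theta\ne0$. Since $\bar J$ is even, the range of $L(0)$ is $\{f:\langle f\rangle=0\}$.

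\begin{lem}\label{lem:flat}
(a) Let $\eta>0$. Every bounded uniformly continuous $f$ on $\R^3$ can be written as $f=L_0w+a(t,x_2)\Phi'(x_1)$, where
\[
\|w\|\le C_\eta\|f\|,\qquad\|a\|\le C\|f\|,\qquad\|\nabla a\|+\|\nabla^2a\|\le\eta\|f\|
\]
and $C$ is independent of $\eta$. The map $f\mapsto(w,a)$ is linear and commutes with translations in $(t,x_2)$.

(b) If $|z(t,x_1)|\le C(1+|t|)^2$ and $L_0z$ is a constant multiple of $\Phi'$, then $z$ is a polynomial in $t$ of degree at most two, with coefficients in $Y$.
\end{lem}
\begin{proof}
We have $L_0=I-\mathsf k*$, where $\mathsf k$ is a function of $(s,y_2)$ with values in $\mathcal L(Y)$ and with exponential moments. Let $\mathcal M$ be the algebra of multipliers that are a constant plus the Fourier transform of a kernel integrable against $(1+|s|+|y_2|)^2$. Mollification gives $\mathsf k=\mathsf k'+\mathsf k''$, where $\hat{\mathsf k}'$ has compact support, and $\mathsf k''$ has all moments and norm less than one in $\mathcal M$. For large $|\theta|$ we then have $L(\theta)^{-1}=(I-\hat{\mathsf k}''(\theta))^{-1}$, and the right side belongs to $\mathcal M$. Put $\chi_\eta=\chi(|\theta|/\eta)$. Smooth compactly supported multipliers belong to $\mathcal M$, so $(1-\chi_\eta)L^{-1}\in\mathcal M$.

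Let $\Pi w=\langle w\rangle\Phi'$. For small $\theta$, the operator $L(\theta)+\Pi$ has a smooth inverse. In multiplier notation, set
\[
w=(L+\Pi)^{-1}\chi_\eta f+(1-\chi_\eta)L^{-1}f,\qquad a=\big\langle(L+\Pi)^{-1}\chi_\eta f\big\rangle .
\]
By scaling, the $n$th derivatives of the kernel of $(L+\Pi)^{-1}\chi_\eta$ have $L^1$ norm $O(\eta^n)$. This proves (a), after replacing $\eta$ by a fixed multiple of it.

For (b), apply $(1-\chi_\eta)L^{-1}$ to $L_0z$. This multiplier annihilates functions of $x_1$ alone, so $z=\chi_\eta z$ for all $\eta$. The Fourier transform of $z$ in $t$ is thus supported at the origin.
\end{proof}

\section{From an integral equation to an equation for a curve}\label{s:curve}
From now on $\eps>0$ is small, and $\nu=\sqrt\eps$, $\ell=\log^2\eps$. Note that $e^{-\gamma\ell}=O(\eps^\infty)$, meaning that it is smaller than every power of $\eps$.

\subsection{Slowly moving curved fronts}\label{s:exp}
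Let $d(t,x)$ satisfy $|\nabla_xd|=1$. Put $v=\partial_td$ and $K=\Delta_xd$, which measure the speed and the curvature of the level curves. Give weight one to $v$, weight two to $\mu,v_t,K$, and weight three to $v_{tt},K_t$. We use the ansatz
\[
u_d=\Phi(d)+\sum_\mm\mm\,\Phi_{[\mm]}(d),\qquad \mm\in\{v;\ v^2,v_t,K;\ \mu v,v^3,vv_t,vK,v_{tt},K_t\}.
\]

\begin{lem}\label{lem:exp}
There are profiles $\Phi_{[\mm]}$, exponentially decaying with all derivatives, and constants $c_0,c_1,c_3,D_1,D_2,b_1,b_2$ with the following property. Suppose that $|\mu|\le C\eps^2$ and that, in the ball of radius $\ell$ about a point of $\R^3$,
\[
|v|\le C\eps,\qquad|\nabla^2d|\le\eps^2,\qquad|\nabla^3d|\le\eps^3,\qquad|\nabla^4d|\le\eps_4\le\eps^3,
\]
where $\nabla$ is the space-time gradient. Then at this point, for any bounded extension of $u_d$,
\begin{gather*}
G_\mu*S(u_d)-u_d=\mathcal E\,\Phi'(d)+O(\eps^4+\eps_4),\\
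\mathcal E=c_0v+c_1\mu v+c_3v^3+D_1K+D_2v_t+b_1K_t+b_2v_{tt}.
\end{gather*}
Moreover $u_{-d}=-u_d$.
\end{lem}
\begin{proof}
Let $N=\nabla_xd$, and let $T$ be a unit vector in $\R^2$ orthogonal to $N$. Differentiating $|\nabla_xd|^2=1$ gives
\begin{equation}\label{eik}
\nabla^2d(N,\cdot)=0,\qquad\nabla^3d(N,\cdot,\cdot)=O(|\nabla^2d|^2)=O(\eps^4).
\end{equation}
Since $G_\mu$ is radial, we may write the convolution in the frame $(N,T)$. Taylor's formula gives
\[
d(t-s,x-y_1N-y_2T)=d-y_1-sv+\tfrac12(s^2v_t+y_2^2K)-\tfrac16(s^3v_{tt}+3sy_2^2K_t)+\dots
\]
The omitted terms are of two kinds. Some are odd in $y_2$ and of size $O(\eps^2)$. The others are $O(\eps^4+\eps_4)$. In both cases the constants grow polynomially in $(s,y)$. Expand the monomials $\mm$ in the same way, then expand $S(u_d)$, and integrate against $G_\mu$. An odd term integrates to zero, and a product of two is $O(\eps^4)$. Finally expand the moments in $\mu$, recalling that $M_{00}$ is constant. Up to the stated error, the result is
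\[
\sum_\mm\mm\,\big(R_{[\mm]}-L(0)\Phi_{[\mm]}\big)(d),
\]
where $R_{[\mm]}$ decays exponentially and involves only profiles of lower weight. We can therefore define recursively
\[
L(0)\Phi_{[\mm]}=R_{[\mm]}-\langle R_{[\mm]}\rangle\Phi',\qquad\langle\Phi_{[\mm]}\rangle=0 .
\]
The coefficient of $\mm$ in $\mathcal E$ is $\langle R_{[\mm]}\rangle$. The functions $S$ and $\Phi$ are odd and the moments are even. By induction, $R_{[\mm]}$ and $\Phi_{[\mm]}$ are odd for the quadratic monomials $v^2,vv_t,vK$ and even for the others. Hence $u_{-d}=-u_d$, and the quadratic monomials do not appear in $\mathcal E$.
\end{proof}

With the moments taken at $\mu=0$, the first terms of the recursion are
\begin{equation}\label{Rs}
\begin{aligned}
R_{[v]}&=-M_{10}*\psi,& R_{[\mu v]}&=-\partial_\mu M_{10}*\psi,\\
R_{[K]}&=\tfrac12M_{02}*\psi,& R_{[v_t]}&=\tfrac12M_{20}*\psi-M_{10}*(S'(\Phi)\Phi_{[v]}).
\end{aligned}
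\end{equation}

\textbf{(H4)} We have $c_0=0$, $D_1>0$ and $c_1c_3D_2\ne0$. If $D_2<0$, then $(D_1b_2-D_2b_1)c_3<0$.

For a planar front of constant speed, $\mathcal E=c_1\mu v+c_3v^3$, so (H4) describes a pitchfork bifurcation. Reversing time changes the signs of $c_1,c_3,b_1,b_2$. Measuring lengths in the unit $(D_1/|c_3|)^{1/4}$ makes $|c_3|=D_1$. Until the end of Section~\ref{s:exist} we assume (H1)--(H4) and normalize
\[
c_3=-D_1,\qquad\beta_0=D_2/D_1,\qquad\beta_1=b_1/D_1,\qquad\beta_2=b_2/D_1 .
\]
Then $\beta_0<0$ implies $\beta_2-\beta_0\beta_1>0$.

\begin{cor}\label{cor:flat}
A function $z$ as in Lemma~\ref{lem:flat}(b) is a linear combination of
\[
Z_0=\Phi',\qquad Z_1=t\Phi'+\Phi_{[v]},\qquad Z_2=\tfrac12t^2\Phi'+t\Phi_{[v]}+\Phi_{[v_t]} .
\]
These satisfy $L_0Z_0=L_0Z_1=0$ and $L_0Z_2=-D_2\Phi'$.
\end{cor}
\begin{proof}
The identities follow from \eqref{Rs} and $c_0=0$. If $z$ has positive degree, its leading coefficient lies in $\ker L(0)$. Subtracting multiples of $Z_2$ and $Z_1$, we may assume that $z=z(x_1)$. Then $L(0)z$ is a multiple of $\Phi'$ with $\langle L(0)z\rangle=0$, so it vanishes.
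\end{proof}

\subsection{The limiting spiral}
Identify $\R^2$ with $\mathbb C$. We consider odd curves $\Gamma(r)=re^{i\vartheta(r)}$, $r\in\R$, with $\vartheta$ even and $\vartheta(0)=0$. Let $\sigma$ be arclength, $T$ the unit tangent, $N=iT$, and $\kappa$ the curvature. Put $p=\Gamma\cdot T$ and $Q=-\Gamma\cdot N$. With primes for derivatives in $r$,
\begin{equation}\label{geom}
p^2+Q^2=r^2,\qquad r_\sigma=\frac pr,\qquad\vartheta'=\frac Q{rp},\qquad\kappa=\frac{Q'}r,\qquad p_\sigma=\frac{pp'}r=1-Q\kappa .
\end{equation}
So the curve is determined by the odd function $Q$. Let $d$ be the signed distance, positive on the side of $N$, to the rotating curve $\eps^{-3}e^{-i\omega t}\Gamma$. We set
\begin{equation}\label{scale}
\omega=\eps^4,\qquad c_1\mu=D_1\delta\eps^2,\qquad\hat d=\eps^3d .
\end{equation}
Near the curve, with $p,Q,\kappa$ evaluated at the foot point,
\begin{equation}\label{fermi}
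v=\eps p,\qquad K=\frac{-\eps^3\kappa}{1-\kappa\hat d},\qquad\partial_T=\frac{\eps^3}{1-\kappa\hat d}\,\partial_\sigma,\qquad\partial_t=\eps(Q-\hat d)\,\partial_T+v\,\partial_N .
\end{equation}
Put $\mathcal D=Q\partial_\sigma$. Under the bounds of Lemma~\ref{lem:exp}, it follows from \eqref{eik} and \eqref{fermi} that on the curve $\mathcal E=D_1\eps^3\mathcal B+O(\eps^5)$, where
\begin{equation}\label{B}
\mathcal B=\delta p-p^3-\kappa+\beta_0\eps^2\mathcal Dp-\beta_1\eps^4\mathcal D\kappa+\beta_2\eps^6\mathcal D^2p .
\end{equation}

\begin{lem}\label{lem:limit}
There is a unique $\delta_*>0$ for which the equation $\kappa=\delta_*p-p^3$ has an odd solution $\Gamma_*$ along which $p$ increases from $0$ to $p_*:=\sqrt{\delta_*}$ as $\sigma$ runs from $0$ to $\infty$. Its functions $p_0,Q_0$ are smooth in $r$, all derivatives of $p_0$ are bounded, and $p_0=p_*+O(1/r)$ as $r\to\infty$.
\end{lem}
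\begin{proof}
Put $p=\delta^{1/2}\tilde p$, $Q=\delta^{-3/2}\tilde Q$ and $f(\tilde p)=\tilde p-\tilde p^3$. In the variable $\sigma/\sqrt\delta$ the equations are
\[
\dot{\tilde p}=1-\tilde Qf(\tilde p),\qquad\dot{\tilde Q}=\delta^4\tilde pf(\tilde p),\qquad\tilde p(0)=\tilde Q(0)=0 .
\]
Follow the solution while $\dot{\tilde p}>0$ and $\tilde p<1$. It may reach $\tilde p=1$, where $\dot{\tilde p}=1$. It may instead reach $\dot{\tilde p}=0$, where $\ddot{\tilde p}=-\dot{\tilde Q}f<0$. These two cases define disjoint open sets of $\delta$. Small $\delta$ belong to the first, by comparison with $\delta=0$. Large $\delta$ belong to the second, because $\dot{\tilde p}\le1$ gives $\tilde Q\ge\delta^4\int_0^{\tilde p}sf(s)\,ds$, so that $\tilde p$ cannot reach $\frac12$. Here we use that a solution in neither case has $\tilde p\to1$, since otherwise $\tilde Q\to\infty$ and $\dot{\tilde p}$ becomes negative. By connectedness, some $\delta_*$ is in neither set.

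Suppose that $\delta_1<\delta_2$ are two such values. Comparison in $d\tilde Q/d\tilde p=\delta^4\tilde pf/(1-\tilde Qf)$ gives $\tilde Q_1\le(\delta_1/\delta_2)^4\tilde Q_2$. Since $\tilde Q_2f<1$, we get $\dot{\tilde p}_1\ge1-(\delta_1/\delta_2)^4$, which is impossible.

As $rr_\sigma=p>0$, we can use $r$ as the variable, and $r\to\infty$. Then
\[
p'=\mathcal F(r,p):=r/p-r\sqrt{r^2-p^2}\,(\delta_*-p^2).
\]
For large $r$, all partial derivatives of $\mathcal F$ are $O(r^2)$, and $\mathcal F_p=2pr^2+O(r)$. Each derivative $y=p_0^{(j)}$, $j\ge1$, is polynomially bounded. By induction on $j$ it solves $y'=\mathcal F_py+O(r^2)$, and integrating from infinity shows that it is bounded. The equation now gives $\delta_*-p_0^2=O(1/r)$.
\end{proof}

\subsection{Approximate solutions}
The terms of \eqref{B} that contain $\eps$ cannot be dropped for $r\gtrsim1/\eps$. If $\beta_0<0$, the coefficient of $p'$ even vanishes there. We shall solve $\mathcal B\approx a$ for an arbitrary small and slowly varying $a$. Define
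\[
n(r)=\frac1{1+r^2}+\eps^2,\qquad m=\eps^3\sqrt n,\qquad\xi=\int_0^r\frac{dr}m .
\]
The coordinate $\xi$ will be comparable to distance in space-time. For $\eta>0$, let $\mathcal A$ be the set of odd $a\in C^{1,1}(\R)$ with
\[
|a|\le\nu,\qquad|a_\xi|+|a_{\xi\xi}|\le\eta\nu .
\]

\begin{lem}\label{lem:ode}
Let $\beta_3>0$, let $\|A\|_{C^2}$ and $\eps$ be small, and put $\bar A=|A|+\eps^3$. For $f\in W^{2,\infty}(\R)$, the equation $h-Ah'-\beta_3\eps^6h''=f$ has a unique bounded solution. For $j=0,1,2$,
\[
m^j\big(|h^{(j)}|+\bar A|h^{(j+1)}|+\eps^6|h^{(j+2)}|\big)\le C\sum_{i=\min(j,1)}^j\|m^if^{(i)}\| .
\]
\end{lem}
\begin{proof}
Existence, uniqueness and $\|h\|\le\|f\|$ follow from the maximum principle. Fix $r_0$ and put $l=\bar A(r_0)$. On each side of $r_0$, within distance $l$, there is a point where $|h'|\le2\|f\|/l$. Integrate $\beta_3\eps^6(h')'+Ah'=h-f$ from one of these points to $r_0$. If $|A(r_0)|\ge\eps^3$, then $|A|\ge l/4$ on the interval, and we choose the side from which the equation is damped. Otherwise $l\le2\eps^3$, and we use Gronwall's inequality. Either way $|h'(r_0)|\le C\|f\|/l$. The equation then bounds $\eps^6h''$, which settles the case $j=0$.

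For $j=1,2$, the function $h_j=m^jh^{(j)}$ is bounded. Since $|m'|+|m''|\le Cm$, it solves the same equation with right side
\[
m^jf^{(j)}+O(\|A\|_{C^1}+\eps^6)h_j+O(\eps^6)h_j',
\]
plus $m^2A''h'$ if $j=2$. Apply the case $j=0$ and absorb the small terms.
\end{proof}

\begin{prop}\label{prop:curve}
For every $\eta_0>0$ there is $\eta>0$ such that, for small $\eps$, each $a\in\mathcal A$ determines a number $\delta=\delta_*+O(\nu)$ and an odd curve with the following properties. Let $H$ be any of $\kappa$, $\eps p_\sigma$, $\eps^2Qp_\sigma$.
\begin{itemize}
\item[(i)] $Q=Q_0+O(\nu\min(r^2,1))$, $p/p_0=1+O(\nu)$ and $\partial_\xi(p/p_0)=O(\eps)$.
\item[(ii)] $|H|\le C/\nu$, $|H_\xi|\le C\nu$, $|H_{\xi\xi}|\le\eta_0\nu$ and $\limsup_{r\to\infty}|H|\le C$.
\item[(iii)] $|\mathcal B-a|\le\eta_0\nu$.
\end{itemize}
The constants may depend on $\eta_0$. The number $\delta$ and the curve, in $C^3_{\rm loc}$, depend continuously on $\eps$ and on $a\in C^1_{\rm loc}$.
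\end{prop}
\begin{proof}
We choose first a large $R$, then $\eta$, then $\eps$. In this proof $C$ is independent of $R$. By oddness we work on $r\ge0$. Put $F(p)=\delta_*p-p^3$, $\chi_R=\chi(r/R)$ and $\delta=\delta_*+\dot\delta$.

\emph{Construction.} Let $g$ solve
\begin{equation}\label{g}
g'/r+F'(p_0)(Q_0/p_0)\,g=\chi_R(\dot\delta p_0-a),\qquad g(0)=0 .
\end{equation}
The integrating factor $I=\exp\int_0^rF'(p_0)Q_0\,r/p_0\,dr$ decays faster than exponentially. We fix $\dot\delta$ by $\int_0^\infty Ir\chi_R(\dot\delta p_0-a)\,dr=0$. Then $|\dot\delta|\le C\nu$, and $g=0$ for $r\ge2R$. Moreover $|g|\le C_R\nu r^2$ and $|g'|\le C_R\nu r$.

Next put $A=(r^{-2}+\beta_0\eps^2)/(2p_*)$ for $r\ge R/2$, and extend $A$ to $\R$ with $\|A\|_{C^2}\le CR^{-2}$. Let $\beta_3=(\beta_2-\beta_0\beta_1)/2$ if $\beta_0<0$, and $\beta_3=1$ otherwise. Solve
\begin{equation}\label{h}
2p_*(h-Ah'-\beta_3\eps^6h'')=(1-\chi_R)(\dot\delta p_0-a)
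\end{equation}
by Lemma~\ref{lem:ode}, with the right side set to zero for $r<0$. Then multiply $h$ by $1-\chi(2r/R)$. The new $h$ vanishes on $[0,R/2]$ and solves \eqref{h} up to $C\nu/R$. It satisfies
\begin{equation}\label{hest}
m^j\big(|h^{(j)}|+\bar A|h^{(j+1)}|+\eps^6|h^{(j+2)}|\big)\le
\begin{cases}C\nu,&j=0,\\ C\eta\nu,&j=1,2.\end{cases}
\end{equation}
The curve is defined by $Q=g+\sqrt{Q_0^2-2h}$. The continuity statement follows from the formula for $g$ and the uniqueness in Lemma~\ref{lem:ode}.

\emph{The region $r\le2R$.} On the support of $h$ we have $\bar A\ge1/C_R$. By \eqref{g} and \eqref{hest},
\[
Q-Q_0=O(\nu r^2),\qquad\kappa-F(p_0)=O(\nu),\qquad|\kappa_\xi|+|\kappa_{\xi\xi}|\le C_R\eta\nu .
\]
With \eqref{geom} this gives (i), and (ii) for small $\eta$. The terms of \eqref{B} that contain $\eps$ are $o(\nu)$. We linearize the others, using $Q-Q_0=g-h/Q_0+O(\nu^2)$ and $p-p_0=-(Q_0/p_0)(Q-Q_0)+O(\nu^2)$:
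\[
\mathcal B=\dot\delta p_0-\big[g'/r+F'(p_0)(Q_0/p_0)g\big]+\big[F'(p_0)h/p_0+(h/Q_0)'/r\big]+o(\nu).
\]
By Lemma~\ref{lem:limit}, the last bracket equals $-2p_*h+r^{-2}h'$ up to $C\nu/R$. So it is minus the left side of \eqref{h}, up to $C\nu/R+o(\nu)$. Equations \eqref{g} and \eqref{h} now give $|\mathcal B-a|\le C\nu/R+o(\nu)$.

\emph{The region $r\ge2R$.} Here $p^2=p_0^2+2h$. At each point, either $\bar A\ge n/C$, or $\beta_0<0$ and $r\asymp1/\eps$. In the second case $n\asymp\eps^2$ and $m\asymp\eps^4$. In both cases \eqref{hest} gives
\begin{equation}\label{hest2}
n|h'|\le C\nu\min(r,1/\eps),\qquad nm|h''|\le C\nu,\qquad nm^2|h'''|\le C\eta\nu .
\end{equation}
Since $m\le\eps^2n$, also $m|h'|\le C\eps\nu$ and $m^2|h''|\le C\eps^2\nu$. This proves (i). By \eqref{geom},
\[
p_\sigma=\frac{p_0p_0'+h'}r,\qquad\kappa=\frac1Q-\frac{p_0p_0'+h'}{rQ}.
\]
So each $H$ has the form $H_0(r,h)+nH_1(r,h)h'$, where $H_0,H_1$ have bounded derivatives of order $0,1,2$. Therefore
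\begin{equation}\label{Hder}
H_\xi=H_1nmh''+O(\eps),\qquad H_{\xi\xi}=H_1nm^2h'''+O(\eps).
\end{equation}
Now (ii) follows from \eqref{hest2}. For the limit superior, note that $\bar A\ge n/C$ when $r\gg1/\eps$, so that $n|h'|\le C\nu$ there.

It remains to compute \eqref{B}. Its first four terms equal
\[
\Big[\delta p-p^3-\frac1Q+\frac{p_0p_0'}{rQ}\Big]+\Big(\frac1{rQ}+\beta_0\eps^2\frac Qr\Big)h'+O(\eps^2).
\]
The square bracket vanishes when $h=\dot\delta=0$. It equals $\dot\delta p_0-2p_*h+O(\nu/r+\nu^2)$. The coefficient of $h'$ is $2p_*A+O(n/r^2)$, and $n|h'|/r^2\le C\nu/r$. The operator $\eps^4\mathcal D$ is a bounded multiple of $\partial_\xi$. By \eqref{hest2} and \eqref{Hder}, the last two terms of \eqref{B} therefore equal
\[
p_*\eps^4(\beta_1r^{-2}+\beta_2\eps^2)h''+O(\nu/r+\eps).
\]
We have $\beta_1r^{-2}+\beta_2\eps^2=2p_*\beta_1A+(\beta_2-\beta_0\beta_1)\eps^2$ and $\eps^4|Ah''|\le C\eta\nu$. If $\beta_0>0$, then also $\eps^6|h''|\le Cm\bar A|h''|\le C\eta\nu$. In either case, the main term above is $2p_*\beta_3\eps^6h''+O(\eta\nu)$. By \eqref{h}, we conclude that $|\mathcal B-a|\le C(R^{-1}+\eta)\nu+o(\nu)$.
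\end{proof}

These curves have tubular neighbourhoods of width $\gamma\nu$. To see this, recall that $\vartheta'$ is bounded, and positive for large $r$. Two nearby points $\Gamma(r_1),\Gamma(r_2)$ have nearly equal $|r_i|$, hence nearly equal $\vartheta(r_i)$. If $r_1r_2<0$, both are then close to the origin. In every case the arc between them has length at most $C$ times their distance. Since $|\kappa|\le C/\nu$, the claim follows.

In particular, \eqref{fermi} holds in the tube $|d|\le5\ell$. We regard $\xi$ as a function there, constant along normals. By (i) and \eqref{fermi},
\begin{equation}\label{xi}
\partial_T\xi=\frac p{r\sqrt n\,(1-\kappa\hat d)},\qquad\partial_t\xi=\eps(Q-\hat d)\partial_T\xi,\qquad|\nabla\xi|\asymp1,\qquad|\nabla^2\xi|=O(\eps).
\end{equation}
The constants in $|\nabla\xi|\asymp1$ do not depend on $\eta_0$. Define
\[
u_a=\chi(d/\ell)\,u_d+(1-\chi(d/\ell))\,u_*\sgn d,\qquad\mathcal Z=\chi(d/\ell)\,\Phi'(d),
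\]
and let $\omega,\mu$ be given by \eqref{scale}. We call a function \emph{symmetric} if $f(t,x)=f(0,e^{i\omega t}x)=-f(t,-x)$. The reflection $x\mapsto-x$ acts as $(\xi,d)\mapsto(-\xi,-d)$. Hence $u_a$ and $a(\xi)\mathcal Z$ are symmetric.

\begin{prop}\label{prop:approx}
For small $\eps$ and all $a\in\mathcal A$,
\[
G_\mu*S(u_a)-u_a=D_1\eps^3a\,\mathcal Z+f_a,\qquad\|f_a\|\le C\eta_0\eps^3\nu,
\]
where $C$ is independent of $\eta_0$.
\end{prop}
\begin{proof}
By \eqref{eik} and \eqref{fermi}, the nonzero entries of $\nabla^2d$ in the frame $(\partial_t,N,T)$ are $\eps^3(1-\kappa\hat d)^{-1}$ times
\[
-\kappa,\qquad\eps p_\sigma,\qquad\eps^2Qp_\sigma-\eps^2\hat d\,p_\sigma .
\]
The frame turns at the rate $O(|\nabla^2d|)$. So Proposition~\ref{prop:curve}(ii) and \eqref{xi} give, in the tube,
\[
|\nabla^2d|=O(\eps^3/\nu),\qquad|\nabla^3d|=O(\eps^3\nu),\qquad|\nabla^4d|\le C\eta_0\eps^3\nu=:\eps_4 .
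\]
Lemma~\ref{lem:exp} thus applies where $|d|\le3\ell$, and the cutoff contributes $O(\eps^\infty)$. By \eqref{eik}, $\mathcal E$ differs from its value at the foot point by $O(|d|(\eps^4+\eps_4))$, and $|d|\Phi'(d)$ is bounded. Now use Proposition~\ref{prop:curve}(iii). Where $|d|\ge3\ell$, the residual is $O(\eps^\infty)$, because $\pm u_*$ solve \eqref{eq}.
\end{proof}

\section{Existence of spiral waves}\label{s:exist}
\subsection{Rotating waves}
Let $L_aw=w-G_\mu*(S'(u_a)w)$. We invert this operator up to a slowly varying multiple of $\mathcal Z$, and then adjust $a$ to remove that multiple.

\begin{lem}\label{lem:onto}
Let $\eps$ be small and $a\in\mathcal A$. Every bounded, uniformly continuous, symmetric $f$ can be written as $f=L_aw+\tilde a(\xi)\mathcal Z$, with $w$ symmetric, $\tilde a$ odd, and
\[
\|w\|\le C_\eta\|f\|,\qquad\|\tilde a\|\le C_0\|f\|,\qquad\|\tilde a_\xi\|+\|\tilde a_{\xi\xi}\|\le\eta\|f\| .
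\]
The constant $C_0\ge1$ is independent of $\eta_0$ and $\eta$.
\end{lem}
\begin{proof}
It suffices to find a solution with error at most $\|f\|/2$ and with half of these bounds, since we can then iterate. Oddness can be restored by taking odd parts.

Fix a large $\Lambda$ and a smooth partition of unity $\chi_i(\xi)=\chi_0(\xi/\Lambda-i)$, $i\in\mathbb Z$. Let $\theta^i$ be the value of $(\partial_t\xi,\partial_T\xi)$ on the curve at $\xi=i\Lambda$. The function $\chi(d/\ell)f$ depends on $(\xi,d)$ only. Substitute $\xi=\theta^i\cdot(t,x_2)$ and $d=x_1$, and apply Lemma~\ref{lem:flat}(a) with a small multiple of $\eta$. By translation invariance, the result has the form $w_i(\xi,d)$, $a_i(\xi)$. Set
\[
w=\chi(d/\Lambda)\sum_i\chi_iw_i+(1-\chi(d/\Lambda))L_*^{-1}f,\qquad\tilde a=\sum_i\chi_ia_i .
\]
Since $|\theta^i|\asymp1$, the bounds hold for large $\Lambda$.

Let $\eps\to0$ with $\Lambda$ fixed, and take a point with $|d|\le2\Lambda$ in the support of $\chi_i$. On bounded neighbourhoods of this point, written in the frame $(\partial_t,N,T)$, the map $(\xi,d)$ is $C^1$-close to an affine map with linear part $(\theta^i\cdot(t,x_2),x_1)$. This follows from \eqref{xi}. Also $G_\mu\to G$ in $L^1$, and an $L^1$ function changes little in $L^1$ under a change of variables that is $C^1$-close to the identity. At such points we therefore have, uniformly,
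\[
L_aw_i+a_i\mathcal Z=f+o(1)\|f\| .
\]
Where $|d|\ge\Lambda$, we have $L_aL_*^{-1}f=f+(O(e^{-\gamma\Lambda})+o(1))\|f\|$ and $\mathcal Z=O(e^{-\gamma\Lambda})$. The commutators of $L_a$ with the cutoffs have norm $O(1/\Lambda)$. The total error is at most $(C_\eta/\Lambda+o(1))\|f\|$.
\end{proof}

\begin{prop}\label{prop:rot}
Fix $\eta_0$ small enough. For every small $\omega=\eps^4$ there is $a\in\mathcal A$ such that \eqref{eq} has a symmetric solution $u=u_a+O(\eps^3)$. Instead of $\omega$, one may prescribe a small $\mu$ with $c_1\mu>0$, or a large value of $\pi/\omega-\mu$.
\end{prop}
\begin{proof}
We use the Fan--Glicksberg theorem \cite{Fan}: a set-valued self-map of a nonempty compact convex subset of a locally convex space has a fixed point, if its graph is closed and its values are nonempty and convex.

The unknowns are $\eps\in[\eps_0/2,2\eps_0]$, the function $a/\nu$ of $\xi$, and the restriction to $t=0$ of a symmetric function $w$. We require $a\in\mathcal A$, $\|w\|\le\eps_0^3$, and
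\begin{equation}\label{mod}
|w(0,x+y)-w(0,x)|\le C_1\Big(|y|+\sup_\mu\|G_\mu(\cdot,\cdot+y)-G_\mu\|_{L^1}\Big),
\end{equation}
where $\mu$ runs over a fixed small compact interval. This set is convex, and compact for locally uniform convergence.

Assign to $(\eps,a/\nu,w)$ all triples $(\tilde\eps,\tilde a/\nu,\tilde w)$ in the set such that
\begin{equation}\label{fix}
L_a\tilde w-D_1\eps^3\tilde a\,\mathcal Z=f_a+G_\mu*\big[S(u_a+w)-S(u_a)-S'(u_a)w\big]
\end{equation}
and $\tilde\eps$ has the following value. It is $\eps_0$ if $\omega=\eps_0^4$ is prescribed. It is $(c_1\mu_0/(D_1\delta))^{1/2}$ if $\mu=\mu_0$ is prescribed. It is $(\pi/(P_0+\mu))^{1/4}$ if $\pi/\omega-\mu=P_0$ is prescribed. In the last two cases we choose $\eps_0$ so that $\tilde\eps/\eps_0\to1$.

The right side of \eqref{fix} is symmetric and uniformly continuous, with norm at most $C\eta_0\eps^3\nu+C\eps^6$. We fix $\eta_0$ so that this is at most $D_1\eps^3\nu/C_0$. Lemma~\ref{lem:onto} then gives a solution with $\tilde a\in\mathcal A$ and $\|\tilde w\|=O(\eps^3\nu)\le\eps_0^3$. By \eqref{fix}, $\tilde w$ is the sum of a uniformly Lipschitz function and the convolution of $G_\mu$ with a uniformly bounded one. So \eqref{mod} holds for a suitable fixed $C_1$.

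The values of the map are thus nonempty, and they are convex because \eqref{fix} is linear in $(\tilde a,\tilde w)$. Locally uniform convergence in $\mathcal A$ implies convergence in $C^1_{\rm loc}$. Hence the graph is closed, by Proposition~\ref{prop:curve} and dominated convergence. At a fixed point, \eqref{fix} says that $u_a+w$ solves \eqref{eq}.
\end{proof}

\subsection{The far field}
Let $u$ be one of these solutions and put $P=\pi/\omega$. A \emph{far-field limit} is a locally uniform limit $\bar u$ of $u(t+t_i,x+(\rho_i,0))$ with $\rho_i\to\infty$ and $\eps$ fixed. By Lemma~\ref{lem:smooth}, every such sequence has a subsequence that converges with all derivatives. The limit solves \eqref{eq}. By symmetry, it does not depend on $x_2$ and is \emph{antiperiodic}: $\bar u(t+P,x_1)=-\bar u(t,x_1)$.

For large $r$ the normal to the curve is nearly radial, and $\nabla^2d=O(\eps^3)$ by Proposition~\ref{prop:curve}(ii). So there is a function $X(t)$ with
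\[
v(t):=X'(t)=\eps(p_*+O(\nu)),\qquad X''=O(\eps^3),
\]
such that in the coordinate $\zeta=X(t)-x_1$,
\begin{equation}\label{far}
\bar u=\Phi^{v(t)}(\zeta)+O(\eps^3)\qquad\text{for }|\zeta|\le4\ell .
\end{equation}
Here $\Phi^v$ is the profile of $u_d$ for $d=x_1+vt$. The \emph{sheets} $x_1=X(t+iP)$, $i\in\mathbb Z$, are at distances $\asymp\eps^{-3}$ from each other. At distance at least $\ell$ from all of them, $|\bar u|=u_*+O(\eps^3)$.

Put $\bar Lw=w-G_\mu*(S'(\bar u)w)$ and $e_0=-\partial_{x_1}\bar u$, so that $\bar Le_0=0$. Interpolating between \eqref{far} and the $C^4$ bound of Lemma~\ref{lem:smooth}, we find
\begin{equation}\label{e0}
e_0=\partial_\zeta\Phi^{v(t)}(\zeta)+o(\eps^2)\qquad\text{for }|\zeta|\le3\ell .
\end{equation}

\begin{prop}\label{prop:liou}
Let $\eps$ be small and let $\bar u$ be a far-field limit. Let $w(t,x_1)$ be an antiperiodic solution of $\bar Lw=0$ that is the sum of a bounded function and a constant multiple of $x_1e_0$. Then $w$ is a multiple of $e_0$.
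\end{prop}
\begin{proof}
\emph{A second approximate solution.} Lemma~\ref{lem:exp} for planar fronts reads
\[
\int G_\mu(s,y)\,S(\Phi^v(\zeta-y_1-sv))\,ds\,dy-\Phi^v(\zeta)=(c_1\mu v+c_3v^3)\Phi'(\zeta)+\mathcal R .
\]
The remainder $\mathcal R$ is smooth in $v$. By (H1), its Taylor coefficient of order one is $O(\mu^2)$, and those of orders two and three are $O(\mu)$. Hence $\partial_v\mathcal R=O(\eps^3)$. Differentiate the identity in $v$, and put
\[
e_1^j=(t-j)e_0+(\partial_v\Phi^v)(\zeta)\big|_{v=v(t)},\qquad j\in\mathbb Z .
\]
Using $\bar Le_0=0$, \eqref{far} and \eqref{e0}, we obtain, uniformly for $|\zeta|\le2\ell$ and all $t,j$,
\begin{equation}\label{Le1}
\bar Le_1^j=-(c_1\mu+3c_3v^2)\Phi'+o(\eps^2)=2D_1\delta_*\eps^2\Phi'+o(\eps^2).
\end{equation}

\emph{Local decomposition.} We work in the coordinates $(t,\zeta)$. Choose $A_j,B_j$ so that $z_j=w-A_je_0-B_je_1^j$ vanishes at $(j,0)$ and $(j+1,0)$. This is possible because $(e_0,e_1^j)$ is close to $(Z_0,Z_1)$ near $(j,0)$, with $t-j$ in place of $t$. Fix $\Lambda$ so large that Lemma~\ref{lem:outer} applies with $\mathsf b=S'(\bar u)$, when $\mathcal C$ is the set of points within horizontal distance $\Lambda$ of a sheet. Put
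\[
\NN_1=\sup_j|B_j|,\qquad\NN_2=\sup_j\ \sup_{j\le t\le j+2,\ |\zeta|\le\Lambda}|z_j|,\qquad\NN=\eps^2\NN_1+\NN_2 .
\]
These numbers are finite, because on each of these boxes $w$ is a multiple of $e_0$ plus a uniformly bounded function. If $\NN=0$, then all $A_j$ are equal, $w-A_0e_0$ vanishes on $\mathcal C$, and Lemma~\ref{lem:outer} completes the proof. Suppose instead that $\NN>0$ along a sequence $\eps\to0$.

The difference $z_j-z_{j+1}$ is a combination of $e_0$ and $e_1^{j+1}$. It equals $0$ at $(j+1,0)$ and $z_j(j+2,0)$ at $(j+2,0)$. So its coefficients are $O(\NN_2)$, and
\begin{equation}\label{Bj}
B_{j+1}-B_j=(1+o(1))\,z_j(j+2,0)/\Phi'(0).
\end{equation}
Summing these differences gives $|z_j|\le C\NN_2(1+|t-j|)^2$ for $|\zeta|\le\Lambda$.

\emph{Removing the other sheets.} The function $w-A_je_0$ is an exact antiperiodic solution. By the last bound and antiperiodicity, it is at most $C\eps^{-4}\NN(1+|x_1-X(j)|)^2$ on all of $\mathcal C$. Apply Lemma~\ref{lem:outer} with the weight
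\[
\big(1+\tfrac\gamma4|x_1-X(j)|\big)^2\exp\big(-\tfrac\gamma4\min(\operatorname{dist}(\cdot,\mathcal C),\ell)\big),
\]
and apply it to $e_0$ with the exponential factor alone. We find that $z_j$ is polynomially bounded everywhere, and that $z_j=O(\eps^\infty)\NN(1+|t-j|)^2$ for $\ell/2\le|\zeta|\le3\ell$. By \eqref{Le1}, the function $\tilde z_j=\chi(\zeta/\ell)z_j$ satisfies, on the whole plane,
\[
\bar L\tilde z_j=-2D_1\delta_*\eps^2B_j\Phi'(\zeta)+o(\NN)(1+|t-j|)^2 .
\]
Lemma~\ref{lem:outer} now gives $|\tilde z_j|\le C\NN(1+|t-j|)^2$ everywhere.

\emph{The limit $\eps\to0$.} Choose any integers $j=j(\eps)$. Along a subsequence, $\eps^2B_j/\NN$ tends to some $\bar B$, and $\tilde z_j(j+t,\zeta)/\NN$ converges locally uniformly, since it is a convolution with $G_\mu$ plus a convergent term. The limit $z$ has quadratic growth, solves $L_0z=-2D_1\delta_*\bar B\Phi'$, and vanishes at $(0,0)$ and $(1,0)$. By Corollary~\ref{cor:flat}, $z$ is $2\delta_*\bar B/\beta_0$ times a fixed function, and $z(2,0)=2\delta_*\bar B\Phi'(0)/\beta_0$. As $j(\eps)$ was arbitrary, this and \eqref{Bj} give
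\[
\NN_2\le C\eps^2\NN_1+o(\NN),\qquad B_{j+1}=(1+2\delta_*\eps^2/\beta_0)B_j+o(\NN),
\]
uniformly in $j$. Taking suprema of absolute values in the second relation yields $\eps^2\NN_1=o(\NN)$. Hence $\NN=o(\NN)$, a contradiction.
\end{proof}

We can now prove the main result. We state it without the normalization $c_3=-D_1$.

\begin{thm}[Spiral waves]\label{thm:main}
Assume (H1)--(H4). For every sufficiently small $\omega>0$ there is $\mu$ such that \eqref{eq} has a spiral wave $u$ of frequency $\omega$ that is odd in $x$. As $\omega\to0$,
\begin{equation}\label{law}
k\sim-\frac{\sgn c_3}{\sqrt{\delta_*}}\Big(\frac{|c_3|}{D_1}\Big)^{1/4}\omega^{3/4},\qquad c_1\mu\sim-c_3\frac{\omega^2}{k^2}.
\end{equation}
The zero set of $u(0,\cdot)$ is a single smooth curve through the origin. If $d$ is the signed distance to it, then $\|u(0,\cdot)-\Phi(d)\|\to0$. After dilation by $\sqrt{\delta_*}\,|k|$, the curve converges locally to $\Gamma_*$ or to its mirror image.

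Instead of $\omega$, one may prescribe any sufficiently small $\mu$ with $c_1c_3\mu<0$, or any sufficiently large value of $\pi/\omega-\mu$.
\end{thm}
\begin{proof}
First let $c_3=-D_1$, and take $u$ from Proposition~\ref{prop:rot}. By Lemma~\ref{lem:smooth} and interpolation, $u$ is $C^1$-close to $\Phi$ on every normal segment of the tube. Outside the tube it is close to $\pm u_*$. So each normal segment contains exactly one zero, which is simple and lies at distance $o(1)$ from the curve. With Proposition~\ref{prop:curve}(i), this gives the description of the zero set.

Let $\bar u$ be a far-field limit. Proposition~\ref{prop:liou} shows that $\partial_t\bar u$ is a multiple of $e_0$. The multiple is not zero, because $\bar u\neq0$ is antiperiodic. Hence $\bar u=W(\omega t-kx_1)$ with $W(\cdot+\pi)=-W$. By \eqref{far} and \eqref{e0}, the zeros of $W$ are simple, and one zero line stays within distance one of $x_1=X(t)$. Therefore $\omega/k=\eps(p_*+o(1))$.

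Write $u=U(\rho,\phi+\omega t)$. Since every far-field limit is such a wave train, the zeros of $U(\rho,\cdot)$ are simple for large $\rho$. Follow one of them as a smooth function $\Theta(\rho)$. The path
\[
\rho\mapsto u\big(t+\Theta(\rho)/\omega,\ x+(\rho,0)\big)
\]
is continuous and precompact for locally uniform convergence. So its limit set as $\rho\to\infty$ is connected. It consists of wave trains $(W,k)$ with $W(0)=0\ne W'(0)$.

We claim that each point of the limit set is isolated. Otherwise there are distinct $(W_i,k_i)\to(W,k)$, all solving
\[
W(\phi)=\int G_\mu(s,y)\,S\big(W(\phi-\omega s+ky_1)\big)\,ds\,dy .
\]
Divide the differences by $\|W_i-W\|+|k_i-k|$. By this equation the quotients are equicontinuous, so a subsequence converges to some $(\dot W,\dot k)\ne0$ with $\dot W(0)=0$. The function $\dot W-\dot kx_1W'$, with $\dot W$ and $W'$ evaluated at $\omega t-kx_1$, satisfies the assumptions of Proposition~\ref{prop:liou}. It is therefore a multiple of $W'$. Boundedness gives $\dot k=0$, and then $\dot W(0)=0$ gives $\dot W=0$. This contradiction proves the claim.

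The limit set is thus a single wave train. Hence $U(\rho,\cdot+\Theta(\rho))\to W$ uniformly, and $\Theta'=-U_\rho/U_\phi\to k$. Formula \eqref{law} follows from \eqref{scale} and $k\sim\eps^3/p_*$. Finally we undo the normalization. If time was reversed, we also reflect the plane to keep $\omega>0$, and this changes the sign of $k$.
\end{proof}

\section{Two examples of neural fields with spiral waves}\label{s:ex}
We return to \eqref{NF} and \eqref{NFA}, with the assumptions on $J$ and $S$ made in the introduction. In both cases $\bar J$ will be a positive multiple of $\int J(|y|)\,dy_2$. The existence of fronts goes back to Ermentrout and McLeod \cite{EM}. We include a short proof for the odd case because we also need concavity.

\begin{lem}\label{lem:front}
If $S'(0)\int\bar J>1$, then (H2) holds, $S'(u_*)\int\bar J<1$ and $\langle\Phi'''\rangle<0$.
\end{lem}
\begin{proof}
By concavity, $u=S(u)\int\bar J$ has a unique positive root $u_*$, and $S'(u_*)\int\bar J<1$. On odd functions, convolution with $\bar J$ has the kernel $\bar J(x-y)-\bar J(x+y)\ge0$ on $(0,\infty)$. So the iterates of $u\mapsto\bar J*S(u)$, starting from $u_*\sgn x$, decrease on $(0,\infty)$. They are nondecreasing in $x$. They are also concave on $(0,\infty)$, because a convolution of even unimodal functions is even and unimodal.

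The largest eigenvalue of the half-line kernel on $L^2(0,n)$ tends to $\int\bar J$ as $n\to\infty$, and it has a bounded nonnegative eigenfunction. For large $n$, a small multiple of this eigenfunction is a subsolution. Hence the iterates have a nonzero limit $\Phi$. It tends to $\pm u_*$, and $\Phi'=\bar J*(S'(\Phi)\Phi')>0$. Since $S''(\Phi)\Phi''\ge0$,
\[
\int\psi\Phi'''=-\int\big(S''(\Phi)\Phi'^2\Phi''+S'(\Phi)\Phi''^2\big)<0 .\qedhere
\]
\end{proof}

In both examples $M_{02}>0$, so $D_1>0$ by \eqref{Rs}. The other coefficients are explicit when $G$ is a product $E(s)J(|y|)$, up to a positive factor. Let $E_n=\int s^nE\,ds$, and suppose that $E_0=1$ and $E_1=0$. Then $M_{10}=M_{12}=0$ and $\Phi_{[v]}=0$. The expansion in Lemma~\ref{lem:exp} gives
\[
R_{[v_t]}=\tfrac12E_2\Phi',\qquad R_{[v_{tt}]}=-\tfrac16E_3\Phi',\qquad R_{[K_t]}=0,\qquad R_{[v^3]}=-\tfrac16E_3\Phi''' .
\]
Therefore
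\begin{equation}\label{prod}
D_2=\tfrac12E_2,\qquad b_1=0,\qquad b_2=-\tfrac16E_3,\qquad\sgn c_3=\sgn E_3 .
\end{equation}

\subsection{An inhibitory population with delays}
\begin{thm}\label{thm:delay}
If $S'(0)J_0\le\alpha$, then zero is the only bounded solution of \eqref{NF} defined for all $t\in\R$.

If $S'(0)J_0>\alpha$, there is a set of at most three finite speeds such that, for every other $c\in(0,\infty]$ and every sufficiently large $\tau_0$, equation \eqref{NF} has a spiral wave. It has the shape described in Theorem~\ref{thm:main}, and as $\tau_0\to\infty$,
\[
\omega\sim\frac\pi{\tau_0},\qquad|k|\sim\frac1{\sqrt{\delta_*}}\Big(\frac{|c_3|}{D_1}\Big)^{1/4}\Big(\frac\pi{\tau_0}\Big)^{3/4},\qquad\|V\|\to u_*,
\]
where $u_*>0$ solves $\alpha u_*=J_0S(u_*)$. For large $c$ the crests move inward.
\end{thm}
\begin{proof}
Variation of constants gives $\alpha\|V\|\le J_0S(\|V\|)$ for bounded entire solutions. This proves the first statement, since $S(u)<S'(0)u$ for $u>0$.

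For the second, let $T_0$ be a constant to be chosen, and put
\[
G_\mu(s,y)=J(|y|)\,e^{-\alpha s'}\,\mathbf 1_{\{s'>0\}},\qquad s'=s+T_0+\mu-|y|/c .
\]
Suppose that $u$ solves \eqref{eq} and changes sign after the time $P=\tau_0+T_0+\mu$. Since $S$ is odd,
\[
u(t,x)=-\int_0^\infty\!\!\int_{\R^2}e^{-\alpha s'}J(|y|)\,S\big(u(t-s'-\tau_0-|y|/c,\,x-y)\big)\,dy\,ds',
\]
so $u$ solves \eqref{NF}. The spiral wave of Theorem~\ref{thm:main} and its wave train change sign after the time $\pi/\omega$. It therefore suffices to verify (H1)--(H4) and to prescribe $\pi/\omega-\mu=\tau_0+T_0$.

The moments are polynomials in $\mu$, so (H1) holds. We have $\int\bar J=J_0/\alpha$, and Lemma~\ref{lem:front} gives (H2). Since $G\ge0$, we also have $S'(u_*)|\hat G|<1$. Let $L(\theta)w=0$ with $w\ne0$. Then $|w|\le\bar J*(S'(\Phi)|w|)$, and integration against $\psi$ shows that equality holds. So $|w|>0$, and $e^{-i\theta\cdot(s,y_2)}w(x_1-y_1)$ has constant argument on the set where $G>0$. This forces $\theta=0$ and shows that $w$ has constant argument. Every nonzero real null vector thus has a strict sign, so the kernel is one-dimensional. This is (H3).

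By \eqref{Rs}, we have $c_1=1$ and $c_0=T_0-1/\alpha-\bar\rho/c$, where
\[
\bar\rho=\int\psi(\zeta)\,|y|J(|y|)\,\psi(\zeta-y_1)\,d\zeta\,dy\Big/\!\int\psi(\zeta)J(|y|)\,\psi(\zeta-y_1)\,d\zeta\,dy .
\]
We choose $T_0$ so that $c_0=0$.

To find the sign of $D_2$, put $\zeta'=\zeta-y_1$, and let $\mathbb E$ be the expectation for the probability density proportional to $\psi(\zeta)G(s,y)\psi(\zeta')$. The variables $\zeta$ and $\zeta'$ have the same law. The function $\varphi=\Phi_{[v]}/\Phi'$ is square integrable for this law, and $L(0)\Phi_{[v]}=R_{[v]}$ says that $\varphi(\zeta)=\mathbb E[\varphi(\zeta')-s\mid\zeta]$. By \eqref{Rs},
\[
2D_2=\mathbb E[s^2-2s\varphi(\zeta')]=\mathbb E[(\varphi(\zeta')-s)^2]-\mathbb E[\varphi(\zeta)^2]=\mathbb E\operatorname{Var}(\varphi(\zeta')-s\mid\zeta).
\]
This is at least $\alpha^{-2}$, because $s'$ is exponentially distributed and independent of $(\zeta,y)$.

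Finally, $M_{n0}$ is a polynomial of degree at most $n$ in $1/c$. By the recursion, so are $R_{[v^n]}$ and $\Phi_{[v^n]}$. Hence $c_3$ is a polynomial of degree at most three in $1/c$. At $1/c=0$ the kernel is a product with $E_3=2/\alpha^3$, so $c_3>0$ by \eqref{prod}. Thus (H4) fails for at most three speeds, and $k<0$ for large $c$.
\end{proof}

\subsection{An excitatory population with adaptation}
\begin{thm}\label{thm:adapt}
Let $S'(0)J_0>\alpha+\beta$, and let $\tau_0\ge0$ and $1/c\ge0$ be sufficiently small. Define $\bar\rho$ as above, using the front of Lemma~\ref{lem:front} with $\int\bar J=J_0/(\alpha+\beta)$, and put
\[
\lambda_*=\frac\beta{1+(\alpha+\beta)(\tau_0+\bar\rho/c)} .
\]
For every $\lambda<\lambda_*$ sufficiently close to $\lambda_*$, system \eqref{NFA} has a spiral wave whose crests move outward. It has the shape described in Theorem~\ref{thm:main}. As $\lambda\uparrow\lambda_*$, the ratios $\omega/(\lambda_*-\lambda)^2$ and $k/(\lambda_*-\lambda)^{3/2}$ have positive limits.
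\end{thm}
\begin{proof}
Put $\mathcal P(z)=z+\alpha+\beta\lambda/(z+\lambda)$ and $\mathcal P_0=\alpha+\beta$. The zeros of $\mathcal P$ lie in the open left half-plane. Let $E$ be the exponentially decaying function on $(0,\infty)$ with Laplace transform $\mathcal P_0/\mathcal P$. Eliminating $q$, we see that bounded entire solutions of \eqref{NFA} correspond to solutions of \eqref{eq} with
\[
G_\mu(s,y)=\mathcal P_0^{-1}J(|y|)\,E(s-\tau_0-|y|/c),\qquad\lambda=\lambda_*+\mu .
\]
Hypothesis (H1) is clear, and (H2) follows from Lemma~\ref{lem:front}. Since $E_1=(1-\beta/\lambda)/\mathcal P_0$, formula \eqref{Rs} gives $c_0=-(E_1+\tau_0+\bar\rho/c)=0$ at $\lambda=\lambda_*$, and $c_1<0$.

Suppose first that there are no delays. Then $\lambda_*=\beta$ and $\mathcal P(z)=\mathcal P_0+z^2/(z+\beta)$. Hence
\[
E_2=-\frac2{\beta\mathcal P_0},\qquad E_3=-\frac6{\beta^2\mathcal P_0},\qquad\operatorname{Im}\mathcal P(i\theta_1)=\frac{\theta_1^3}{\theta_1^2+\beta^2}.
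\]
By \eqref{prod} we have $D_2<0$, $b_1=0$, $b_2>0$ and $c_3<0$, so (H4) holds. The equation $L(\theta)w=0$ says that $\mathcal P(i\theta_1)w$ is the convolution of $S'(\Phi)w$ with a real even kernel. As $\mathcal P(i\theta_1)$ is not real for $\theta_1\neq0$, Lemma~\ref{lem:front} gives $S'(u_*)\hat G\ne1$. A null vector therefore decays exponentially. Integrating against $S'(\Phi)\overline w$ shows that $\mathcal P(i\theta_1)$ is real, so $\theta_1=0$. The remaining case is covered by the positivity argument of Theorem~\ref{thm:delay}, applied to the kernel $J$. This proves (H3).

The kernel $G$ and the coefficients depend continuously on $(\tau_0,1/c)$, and $L(0)$ does not change. So for small delays all hypotheses persist, except possibly the injectivity of $L(\theta)$ for small $\theta\neq0$. For such $\theta$, the operator $L(\theta)$ has a single simple eigenvalue $\mathfrak e(\theta)$ near zero. It is analytic, even in $\theta_2$, and satisfies $\mathfrak e(-\theta)=\overline{\mathfrak e(\theta)}$. Its gradient at zero vanishes because $c_0=0$. Thus
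\[
\operatorname{Re}\mathfrak e=q_1(\theta)+O(|\theta|^4),\qquad\operatorname{Im}\mathfrak e=\theta_1q_2(\theta)+O(|\theta|^5),
\]
where the quadratic forms $q_1,q_2$ depend continuously on the delays. Without delays,
\[
1-\mathfrak e=\frac{\mathcal P_0}{\mathcal P(i\theta_1)}\big(1-D_1\theta_2^2+O(\theta_2^4)\big),
\]
so $q_1=D_2\theta_1^2+D_1\theta_2^2$ and $q_2=b_2\theta_1^2$. Then $q_1$ and $\theta_1q_2$ have no common zero on the unit circle, and this remains true for small delays. Hence $\mathfrak e\ne0$ in a fixed punctured neighbourhood of the origin, and (H3) persists.

Now apply Theorem~\ref{thm:main} with $\mu=\lambda-\lambda_*<0$ prescribed.
\end{proof}

\section{Conclusions}
We proved that two standard neural field models on the plane have Archimedean spiral waves of full amplitude. In the inhibitory model one population suffices, and the waves are produced by the delay alone. In both models the nodal curve approaches the same solution of $\kappa=\delta_*p-p^3$, and the wavenumber scales as $\omega^{3/4}$. The model enters this law only through the ratio $c_3/D_1$, which is computed from a one-dimensional front. No special form of the connectivity kernel is required.

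We have not proved that these waves are stable or unique. The construction uses the oddness of the firing rate, which keeps the two halves of the nodal curve apart, and the rotation invariance of the kernel. The exceptional speeds in Theorem~\ref{thm:delay}, and moderate values of the fixed delay, also remain open.

\end{document}
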